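\documentclass{amsart}
\usepackage{amsmath,amssymb,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\LPV}{\mathbf{LPV}}
\newcommand{\PV}{\mathrm{PV}}
\newcommand{\ID}{\mathrm{I}\Delta_0}
\newcommand{\Stwo}{\mathrm{S}_2}
\newcommand{\Sot}{\mathrm{S}^1_2}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\suc}{\mathrm{s}}
\newcommand{\ls}{\mathrm{ls}}
\newcommand{\val}[1]{\llbracket #1\rrbracket}

\title[Separation by consistency statements]{On separating theories of Bounded Arithmetic by consistency statements}
\author{Claude}
\date{Autonomous unpublished manuscript}

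\begin{document}

\begin{abstract}
We consider a version $\LPV$ of Cook's equational theory $\PV$ whose terms are built from linear time functions and multiplication. It is contained in $\ID$ and has the same growth rate. We show that $\ID$ proves a G\"odel sentence for $\LPV$, a single equation that $\LPV$ does not prove. Thus the separation of $\PV$ from $\Stwo$ by a consistency statement can be carried out, without assumptions or oracles, once the smash function is removed on both sides. Our approach evaluates terms whose values are too long to exist, using segregators of computation graphs and the non-rigidity of Fourier matrices.
\end{abstract}

\maketitle

\section{Introduction}

It is a central open problem whether stronger induction yields new theorems in Bounded Arithmetic. Even the two ends of Buss' hierarchy, Cook's theory $\PV$ \cite{Cook} and the full theory $\Stwo$ \cite{Buss}, are not known to differ. It has long been hoped that G\"odel's argument will settle this, through a consistency statement that is weak enough to be provable in $\Stwo$ and strong enough to be unprovable in $\PV$ or $\Sot$.

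No candidate has been shown to have both properties. Pudl\'ak \cite{Pudlak} proved that the consistency of bounded $\Sot$ proofs is out of reach of $\Stwo$. Buss and Ignjatovi\'c \cite{BI} proved that $\PV$ cannot establish the consistency of an induction free version of itself which has propositional logic and some further axioms. When only recursion equations and equational rules remain, consistency is already provable in $\Sot$. Beckmann \cite{Beckmann} showed this for closed terms, and Beckmann and Yamagata \cite{BY}, improving on \cite{Yam18}, for tree-like derivations with substitution. Recently Yamagata \cite{Yam26} has treated DAG-like derivations of closed equations, and propositional logic, over well-founded definitions.

G\"odel sentences do separate theories when the stronger one has longer objects at its disposal, with which it can evaluate the terms of a nonstandard proof. Takeuti's separation of $\mathrm{V}^1_2$ from $\Sot$ \cite{Takeuti} is of this kind; see also \cite{Krajicek}, and \cite{AM} for a recent account. The obstacle in the case of $\PV$ and $\Stwo$ is that they have the same growth rate.

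In this paper we overcome this obstacle at the linear growth rate. The polynomial time functions are the compositions of linear time functions and smash, and $\Stwo$ is essentially $\ID$ with smash. We remove smash on both sides and keep multiplication. On one side this leaves $\ID$. On the other it leaves a subtheory $\LPV$ of $\ID$, which has recursion equations for the linear time functions and multiplication, and induction on notation for open formulas. Our main result, Theorem~\ref{thm:main}, is:
\begin{quote}
\emph{A G\"odel sentence for $\LPV$, in the form of an equation, is provable in $\ID$ and not in $\LPV$. In particular, $\ID$ is not $\Pi_1$-conservative over $\LPV$.}
\end{quote}
The same holds if $\LPV$ is strengthened by induction for any fixed number of nested quantifiers over initial segments, or over strings of square root length. We know of no earlier separation by a G\"odel sentence of a feasible equational theory from full bounded induction at the same growth rate. The original problem, with smash, remains open, and our method does not extend to it.

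The task is to evaluate a term of nonstandard size $K$ on a string of length $n$. Its values have length up to $Kn$, whereas $\ID$ only provides strings of length $O(n)$. We show that the whole evaluation can be recovered, by one bounded formula, from a certificate of length $O(n)$. For linear time steps we adapt the segregator construction with which Paul, Pippenger, Szemer\'edi and Trotter \cite{PPST} separated deterministic from nondeterministic linear time. That construction does not cover multiplication. For this we use the theorem of Dvir and Liu \cite{DL} that Fourier matrices are not rigid in the sense of Valiant \cite{Valiant}. The restricted G\"odel sentence follows the pattern of \cite{Takeuti}.

Section~\ref{sec:BA} collects the facts about $\ID$ that we need, and Section~\ref{sec:Eq} defines the equational theories. Section~\ref{sec:Mult} shows how to recover a part of a product from short advice and few parts of the factors. Section~\ref{sec:Runs} constructs the certificates, and Section~\ref{sec:Eval} uses them to evaluate terms. In Section~\ref{sec:Sound} we prove soundness for short derivations, and in Section~\ref{sec:Sep} we deduce the separation.

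\section{Bounded Arithmetic}\label{sec:BA}

\subsection{Language and theories}

$\ID$ is arithmetic in the language $0,1,+,\cdot,\le$ with induction for bounded ($\Delta_0$) formulas. A binary string $x$ is coded by the number with binary notation $1x$, and $|x|$ is the length of the string. The theory has $\Delta_0$ definitions of length, digits, concatenation and the graph of exponentiation, and proves their usual properties \cite[Chapter~V]{HP}. Given a string of length $n$, every $\Delta_0$-definable sequence of $O(n)$ digits is a string, by induction on its length. Constants hidden in $O(\cdot)$ are always standard.

\subsection{Long strings}

Let $M\models\ID$, $a\in M$ and $n=|a|\ge2$. A \emph{long string} is a sequence of at most $n^{O(1)}$ digits which is given by a $\Delta_0$ formula with parameters. It need not be an element of $M$. We also read long strings as numbers in binary. The following is well known, cf.\ \cite{Zambella}.

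\begin{lemma}\label{lem:long}
Counting, addition, iterated addition and multiplication can be carried out on long strings. The results are given by $\Delta_0$ formulas which depend only on the formulas for the arguments. These operations satisfy their recursion equations and the usual algebraic laws, and agree with those of $M$ on strings of $M$.
\end{lemma}

\begin{proof}
A list of $\sqrt n$ partial sums of $O(\log n)$ digits each is a string of $M$, and exists by induction. Nesting such lists to constant depth counts the ones in any initial segment of a long string. Hence the long strings form the second sort of a model of $\mathrm{VTC}^0$. In that theory the other operations are fixed compositions of counting and bounded quantification, and obey the stated laws \cite[Section~IX.3]{CN}. Agreement with $M$ follows by induction on the number of digits.
\end{proof}

\subsection{Notations}

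We write $\bar z$ for a tuple, and $[\varphi]$ for $1$ if $\varphi$ holds and $0$ otherwise. By $\log^*n$ we denote the number of applications of $\lfloor\log_2\cdot\rfloor$ that take $n$ to a number at most $1$.

\medskip
\textbf{In Sections~\ref{sec:Mult} to~\ref{sec:Sound} we fix $M\models\ID$, a string $a\in M$ of length $n$, and a non-empty initial segment $I$ of $M$ which is closed under exponentiation and lies below $\log n$.}
\medskip

Objects coded in $I$ are called \emph{tiny}. As $I$ is a model of $\ID+\exp$, elementary combinatorics and syntax are available for them. The set $I$ itself never occurs in an induction formula.

\section{Equational Theories}\label{sec:Eq}

\subsection{Terms}

The domain of discourse consists of binary strings. They are generated from the empty string $\eps$ by $\suc_0$ and $\suc_1$, which append a digit on the right. We write $t\beta$ for $\suc_\beta(t)$, and $0,1$ for $\eps0,\eps1$. The \emph{top} of a string is its last digit, or $\bot$ if it is empty.

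\begin{definition}[Tables]
A \emph{table} $\delta$ for $k$ stacks assigns to each $\bar c\in\{0,1,\bot\}^k$ strings $\delta_1(\bar c),\dots,\delta_k(\bar c)$ of length at most $2$. A \emph{step} of $\delta$ on strings $z_1,\dots,z_k$ with tops $\bar c$ deletes the last digit of each non-empty $z_l$, and then appends $\delta_l(\bar c)$ to the $l$-th string.
\end{definition}

\begin{definition}[Language]
Besides $\eps,\suc_0,\suc_1$, the language has the following symbols.
\begin{itemize}
\item For each table $\delta$ for $k$ stacks and $1\le l\le k$, symbols $S^\delta_l(\bar z)$ and $F^\delta_l(y,\bar z)$. They denote the $l$-th string after one step and after $|y|$ steps, respectively. The code of such a symbol contains its table.
\item Multiplication $x\cdot y$ of numbers in binary, with the result written without leading zeros, so that zero is $\eps$.
\item Relations $x\sqsubseteq y$, for ``$x$ is an initial segment of $y$'', and $x\ll y$, for $|x|^2\le|y|$.
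\end{itemize}
\end{definition}

\begin{remark}
Terms without multiplication denote exactly the functions computable in linear time on multitape Turing machines. A tape is simulated by two stacks, the finite control by stacks of height one, and clocks of any linear length are given by terms. If smash were added, the terms would denote exactly the polynomial time functions.
\end{remark}

We name four terms. For the one-stack table that only deletes, let $p(z)$ be $S^\delta_1(z)$ and let $z\ominus y$ be $F^\delta_1(y,z)$. The term $x+y$ adds by the school method and removes leading zeros. The term $\ls(x)$ computes a string of length $\log^*|x|$ by repeatedly halving a unary counter. The correctness of each of these machines is proved by $\Delta_0$-induction on the number of steps. We use this for strings and for long strings.

\subsection{Axioms}

\begin{definition}[Guarded formulas]
\emph{Guarded formulas} are built from atomic formulas by connectives and by the quantifiers $\exists y\,(y\mathrel{R}t\wedge\varphi)$ and $\forall y\,(y\mathrel{R}t\to\varphi)$, where $R$ is $\sqsubseteq$ or $\ll$ and $y$ does not occur in $t$. The \emph{depth} of a formula is the nesting depth of its quantifiers.
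\end{definition}

\begin{definition}[Theories]
For $m\ge0$, the first order theory $\LPV_m$ has the following axioms, where $\beta$ ranges over $0,1$.
\begin{enumerate}
\item[(A1)] $x\beta\ne\eps$ and $x0\ne y1$.
\item[(A2)] $S^\delta_l(u_1,\dots,u_k)=u_l^-\,\delta_l(\bar c)$. Here each $u_j$ is $\eps$, $x_j0$ or $x_j1$, its top is $c_j$, and $u_j^-$ is $\eps$ in the first case and $x_j$ otherwise.
\item[(A3)] $F^\delta_l(\eps,\bar z)=z_l$ and $F^\delta_l(y\beta,\bar z)=S^\delta_l(F^\delta_1(y,\bar z),\dots,F^\delta_k(y,\bar z))$.
\item[(A4)] $x\cdot\eps=\eps$, \ $x\cdot(y0)=x\cdot y+x\cdot y$, \ and \ $x\cdot(y1)=(x\cdot y+x\cdot y)+x$.
\item[(A5)] $x\sqsubseteq\eps\leftrightarrow x=\eps$, \ and \ $x\sqsubseteq y\beta\leftrightarrow(x\sqsubseteq y\vee x=y\beta)$. Further $\eps\ll z$, \ and \ $y\beta\ll z\leftrightarrow(z'\ne\eps\wedge y\ll p(z'))$, where $z'$ is $(z\ominus y)\ominus y$.
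\item[(A6)] For each guarded $\varphi$ of depth at most $m$, possibly with parameters,
\[
\varphi(\eps)\wedge\forall y\Bigl(y\sqsubseteq z\to\bigwedge_{\beta}\bigl(y\beta\sqsubseteq z\wedge\varphi(y)\to\varphi(y\beta)\bigr)\Bigr)\ \to\ \varphi(z).
\]
\end{enumerate}
We write $\LPV$ for $\LPV_0$.
\end{definition}

All axioms are true, and (A6) implies the usual scheme of induction on notation.

\subsection{Derivations}

\begin{definition}[Derivations]
An \emph{$m$-derivation} is a tree-like derivation in the sequent calculus LK in which all formulas are guarded and of depth at most $m+1$. Its initial sequents are logical axioms, equality axioms and substitution instances of the axioms of $\LPV_m$. Its \emph{length} is the length of its code.
\end{definition}

\begin{proposition}[Normal Form]\label{prop:nf}
Every equation provable in $\LPV_m$ has an $m$-derivation.
\end{proposition}

\begin{proof}
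The guarded formulas of depth at most $m+1$ include the axioms, and are closed under subformulas and substitution. Apply free-cut elimination \cite{BussPT}.
\end{proof}

\section{Multiplication Schemes}\label{sec:Mult}

We use the following qualitative form of the theorem of Dvir and Liu. It is applied only in the standard model.

\begin{theorem}[\cite{DL}]\label{thm:DL}
Let $\varepsilon>0$. For all sufficiently large $B$, the Fourier matrix $(\omega^{ij})_{i,j<B}$, with $\omega=\exp(2\pi\sqrt{-1}/B)$, is the sum of a complex matrix of rank at most $\varepsilon B$ and a complex matrix with at most $B^\varepsilon$ non-zero entries in each row.
\end{theorem}

\begin{definition}[Schemes]
A \emph{scheme} of \emph{order} $b$, \emph{rank} $\rho\ge1$ and \emph{sparsity} $\sigma$ consists of a monic polynomial $f\in\mathbb Z[\theta]$ of degree $D\ge1$, an integer $g\ge1$, and two decompositions of $2b\times2b$ matrices
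\[
E=W+UV,\qquad E'=W'+U'V'.
\]
The entries of $W,U,V,W',U',V'$ are integer polynomials of degree below $D$. We require that $V$ and $V'$ have $\rho$ rows, that each row of $W$ and $W'$ has at most $\sigma$ non-zero entries, and that for all $i<2b$ and $\mu,\nu<b$
\begin{equation}\label{eq:scheme}
\sum_{j<2b}E'_{ij}E_{j\mu}E_{j\nu}\ \equiv\ g\,[\mu+\nu=i]\pmod f .
\end{equation}
\end{definition}

\begin{lemma}\label{lem:scheme}
For every $\varepsilon>0$ and all sufficiently large $b$ there is a scheme of order $b$, rank at most $\varepsilon b$ and sparsity at most $b^\varepsilon$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:DL} with $\varepsilon/2$ and $B=2b$, and write the Fourier matrix as $\Phi=W+UV$. Once the dimensions and the support of $W$ are fixed, this is a system of polynomial equations with algebraic coefficients. So it has a solution in algebraic numbers. These lie in $\mathbb Q(\theta)$ for some algebraic integer $\theta$, whose minimal polynomial we take as $f$.

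For a suitable positive integer $d$, the entries of $dU$, $dV$ and $d^2W$ lie in $\mathbb Z[\theta]$. They give a decomposition $E$ of $d^2\Phi$. Let $E'$ have as its row $i$ the row $-i\bmod 2b$ of $E$. At $\theta$, the sum in \eqref{eq:scheme} equals $d^6\sum_j\omega^{j(\mu+\nu-i)}=2bd^6\,[\mu+\nu=i]$.
\end{proof}

We now argue in $M$. As in Sch\"onhage--Strassen multiplication, the algebraic number is replaced by a power of two.

\begin{lemma}[Local multiplication]\label{lem:local}
Let a tiny scheme of order $b$, rank $\rho$ and sparsity $\sigma$ be given. Let $\tau\ge\sqrt n$ with $\rho\tau\le n$. Let $X,Y<2^{b\tau}$ be long strings, with digits $x_\mu,y_\mu$ in base $2^\tau$. Then there is an \emph{advice} string of length at most $10\rho\tau$ with the following property.

For each $i<b$, the $i$-th digit of $XY$ in base $2^\tau$ is computed by a fixed $\Delta_0$ formula from the scheme, $\tau$, $i$, the advice, and the digits $x_\mu,y_\mu$ for at most $2\sigma^2$ indices $\mu$. These indices depend only on the scheme and $i$.
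\end{lemma}

\begin{proof}
Let $\kappa=\lceil5\tau/(2D)\rceil$ and $P=f(2^\kappa)$. As $f$ is monic and tiny, $P$ is within a factor $2$ of $2^{\kappa D}$. Hence $gb\,2^{2\tau}<P<2^{3\tau}$. Substitute $2^\kappa$ for $\theta$ in the scheme. This produces numbers with $O(\tau)$ digits, which exist in $M$, and \eqref{eq:scheme} becomes a congruence modulo $P$. All sums below are available by Lemma~\ref{lem:long}.

Pad $\bar x$ and $\bar y$ with zeros to length $2b$. Let $u_j=(E\bar x)_j(E\bar y)_j$ and $z_i=\sum_{\mu+\nu=i}x_\mu y_\nu$. By \eqref{eq:scheme},
\[
gz_i\equiv(E'\bar u)_i\pmod P .
\]
This determines $z_i$, because $gz_i<P$. The first part of the advice consists of the $3\rho$ residues modulo $P$ in the vectors $V\bar x$, $V\bar y$ and $V'\bar u$. Given these, $(E'\bar u)_i$ is computed modulo $P$ from at most $\sigma$ of the $u_j$, and each $u_j$ from the digits at no more than $\sigma$ indices.

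It remains to handle carries. We have $XY=\sum_iz_i2^{i\tau}$. Let $\chi_i=\lfloor2^{-i\tau}\sum_{j<i}z_j2^{j\tau}\rfloor$. Then $\chi_{i+1}=\lfloor(z_i+\chi_i)/2^\tau\rfloor$, and by induction $\chi_i\le2b\,2^\tau$. Therefore $\chi_i=\lfloor z_{i-1}/2^\tau\rfloor+\eta_i$ with $0\le\eta_i\le2b+1$, where $z_{-1}=0$. We add the tiny list of the $\eta_i$ to the advice. The $i$-th digit of $XY$ is
\[
\bigl(z_i+\lfloor z_{i-1}/2^\tau\rfloor+\eta_i\bigr)\bmod2^\tau .
\]
This computation has constantly many layers of sums, products and divisions of elements of $M$, so it is expressed by a fixed $\Delta_0$ formula.
\end{proof}

We will need schemes at many scales, because the scale to be used will depend on the computation.

\begin{definition}[Plans]
For $K\ge1$ let $q=20K^3$ and $r=4Kq$. A \emph{plan for $K$} consists of numbers $1=b_0,b_1,\dots,b_r$, each dividing the next, and for each $j\ge1$ a scheme of order $b_j$, rank at most $b_j/q$ and sparsity $\sigma_j$, such that
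\begin{equation}\label{eq:plan}
(r+2\sigma_j^2+1)^{2Kb_{j-1}}\ \le\ b_j/q .
\end{equation}
\end{definition}

\begin{lemma}\label{lem:plan}
In the standard model there is a plan for every $K$.
\end{lemma}

\begin{proof}
Given $b_{j-1}$, apply Lemma~\ref{lem:scheme} with $\varepsilon=\min\{1/q,\,1/(8Kb_{j-1})\}$. The left side of \eqref{eq:plan} is then at most a constant times $b_j^{1/2}$. So any sufficiently large multiple $b_j$ of $b_{j-1}$ will do.
\end{proof}

\section{Runs and Certificates}\label{sec:Runs}

\textbf{In this section and the next we fix a tiny $K$ and a tiny plan for $K$.}

Let $L$ be the least multiple of $b_r$ with $L\ge Kn$, and let $T=2KL$. Then $L\le2Kn$ and $T\le4K^2n$. We divide the \emph{steps} $0,\dots,T-1$ into $2K$ \emph{phases} of length $L$.

\subsection{Runs}

A process operates on $K$ stacks, which are initially empty. In each phase it has access to the product of two numbers that it has read in the previous phase.

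\begin{definition}[Processes]
A \emph{process} consists of a choice of two stacks for each phase, and a \emph{rule}. The rule is a $\Delta_0$ function with parameters. It maps a step, a tuple of $K$ tops and a digit $\zeta$ to a tuple of $K$ strings of length at most $2$.
\end{definition}

Consider a long string which lists, for each step $i$ below some $T'\le T$, tops $c_l(i)$ and strings $w_l(i)$ of length at most $2$, for all stacks $l$. We use $5K$ digits per step. The heights of stack $l$ before step $i$, and after the deletion in step $i$, are
\[
h_l(i)=\sum_{j<i}\bigl(|w_l(j)|-[c_l(j)\ne\bot]\bigr),\qquad h^-_l(i)=h_l(i)-[c_l(i)\ne\bot].
\]
For a phase $\pi\ge1$ with chosen stacks $l,l'$, let
\[
X_\pi=\sum_{j<L}\bigl[c_l((\pi-1)L+j)=1\bigr]\,2^j ,
\]
and define $Y_\pi$ in the same way from $l'$. For $j<L$, let $\zeta(\pi L+j)$ be the digit of weight $2^{L-1-j}$ in $X_\pi Y_\pi$. In phase $0$ let $\zeta(i)=0$.

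\begin{definition}[Runs]
Such a long string is a \emph{run of length $T'$} if the following hold for all $i<T'$ and all $l$.
\begin{enumerate}
\item[(R1)] If $h_l(i)=0$ then $c_l(i)=\bot$. Otherwise $c_l(i)$ is digit number $h_l(i)-h^-_l(j)$ of $w_l(j)$, where $j$ is the last step before $i$ with $h_l^-(j)<h_l(i)$. We call $j$ the \emph{source} of $i$ on stack $l$.
\item[(R2)] $\bar w(i)$ is the value of the rule at $i$, $\bar c(i)$ and $\zeta(i)$.
\end{enumerate}
\end{definition}

More generally, for $1\le h\le h_l(i)$, the last step $j<i$ with $h^-_l(j)<h$ satisfies $h\le h_l(j+1)$. So it has written a digit at position $h$. These digits form the \emph{contents} of stack $l$ before step $i$, a long string. The contents before step $i+1$ arise from them by deleting the last digit, if any, and appending $w_l(i)$. It follows that every run shorter than $T$ can be extended by one step. Any two runs agree on their common steps, by $\Delta_0$-induction.

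\begin{proposition}\label{prop:sub}
The symbols of $\LPV_m$ have $\Delta_0$ definitions in $\ID$, with values of linear length, under which $\ID$ proves the axioms of $\LPV_m$.
\end{proposition}

\begin{proof}
For a standard table, consider runs without phases and without $\zeta$ which load the arguments and then perform $|y|$ steps. The number of stacks is standard, and the number of steps is linear in the length of the arguments. So in any model of $\ID$ the whole run is a string, and it exists by induction on its length. This defines $S^\delta_l$ and $F^\delta_l$, and gives (A2) and (A3). The remaining symbols have their usual definitions, which satisfy (A1), (A4) and (A5). Finally, (A6) is $\Delta_0$-induction on the length of an initial segment of $z$.
\end{proof}

\subsection{Certificates}

When $K$ is nonstandard, a run need not be an element of $M$, and the induction just used is not available. The next theorem replaces it.

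\begin{theorem}\label{thm:runs}
Every process has a run of length $T$. The run is defined from $a$, the plan and the parameters of the process by a $\Delta_0$ formula which depends only on the formula for the process.
\end{theorem}

We derive this from the following claim.

\begin{claim}\label{claim:cert}
There is a $\Delta_0$ formula that \emph{decodes} strings into long strings, such that every run of the process is the decoding of a string of length $O(n)$, its \emph{certificate}. The formula and the bound do not depend on the run.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:runs}]
We show by $\Delta_0$-induction on $T'\le T$ that some string within the bound of the Claim decodes to a run of length $T'$. Given such a string, extend its decoding by one step. The result is again a long string, so by the Claim it has a certificate. For $T'=T$, take the decoding of the least such string.
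\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:cert}]
Fix a run, and ignore all steps beyond its length. Let $\cP_j$ be the partition of the steps which divides each phase into $b_j$ equal intervals. The members of the finest partition $\cP_r$ are called \emph{blocks}. There are $N=2Kb_r$ blocks, and $N$ is tiny.

\medskip\noindent\textbf{The graph.}
For each stack, draw an edge from a block $v$ to a later block $u$ if some step in $u$ has its source on that stack in $v$. No two edges for the same stack cross. Indeed, suppose that $j<j'<i<i'$, where $j$ is the source of $i$ and $j'$ is the source of $i'$. Then
\[
h_l(i)\le h^-_l(j')<h_l(i')\le h^-_l(i)\le h_l(i),
\]
which is impossible. A non-crossing graph on $e$ ordered vertices is outerplanar, so it has fewer than $2e$ edges. It remains non-crossing when intervals of vertices are contracted.

\medskip\noindent\textbf{Choice of a scale.}
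This part follows \cite{PPST}. The \emph{level} of an edge is the least $j$ such that its ends lie in different members of $\cP_j$. There are fewer than $2KN$ edges in total. So for some $j$ with $1\le j\le r$ there are fewer than $2KN/r=N/(2q)$ edges of level $j$. We fix this $j$, and from now on \emph{interval} means a member of $\cP_j$.

Contract the intervals, keeping only the edges of level below $j$. The resulting graph $\Gamma$ has $2Kb_j$ vertices and fewer than $2K\cdot2Kb_j$ edges. Call an interval \emph{heavy} if its in-degree in $\Gamma$ exceeds $r$. Fewer than a fraction $2K/r=1/(2q)$ of the intervals are heavy. Let $J$ consist of the blocks in heavy intervals and the blocks at which an edge of level $j$ ends. Then $J$ covers at most $T/q$ steps.

Let $\tau=L/b_j$ be the length of an interval. Apply Lemma~\ref{lem:local}, with the $j$-th scheme of the plan, to $X_\pi$ and $Y_\pi$ for each phase $\pi\ge1$ that the run has entered. Its hypotheses hold, since $b_j\le\log n$ and $\rho\tau\le L/q\le n$. The digits of $X_\pi$ and $Y_\pi$ in base $2^\tau$ are read in the intervals of phase $\pi-1$, one digit of each per interval. The values of $\zeta$ in an interval of phase $\pi$ make up one such digit of $X_\pi Y_\pi$. So they are determined by the advice and by the run on at most $2\sigma_j^2$ intervals of phase $\pi-1$.

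The \emph{predecessors} of a non-heavy interval are these intervals together with its in-neighbours in $\Gamma$. A heavy interval has no predecessors. We record two properties.
\begin{enumerate}
\item[(a)] If a step is not covered by $J$, then its sources lie in its own interval or in predecessors of that interval. This is because the interval is not heavy, and no edge of level $j$ ends in the block of the step.
\item[(b)] Let $R(u)$ consist of the interval $u$ and its iterated predecessors. Then $R(u)$ covers at most $T/q$ steps.
\end{enumerate}
To see (b), note that each predecessor of an interval lies in an earlier member of $\cP_{j-1}$. So a chain of predecessors has at most $2Kb_{j-1}$ members. Each interval has at most $r+2\sigma_j^2$ predecessors. By \eqref{eq:plan}, $R(u)$ has at most $b_j/q$ members.

\medskip\noindent\textbf{The certificate.}
It lists
\begin{itemize}
\item the length of the run, $j$, $J$ and the predecessor relation;
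\item the heights of all stacks at the beginning of each interval;
\item the advice for each phase;
\item the run on the steps covered by $J$.
\end{itemize}
The first two items are a tiny number of entries with $O(\log n)$ digits each. The advice has at most $2K\cdot10L/q\le2n$ digits. The last item has at most $5KT/q\le n$ digits. All these data are $\Delta_0$-definable from the run, so they form a string of length $O(n)$.

\medskip\noindent\textbf{Decoding.}
A \emph{reconstruction at $u$} is a string which lists entries $\bar c(i),\bar w(i)$ for the steps covered by $R(u)$. It must agree with the certificate on $J$. At all its other steps it must satisfy (R1) and (R2), with three modifications:
\begin{itemize}
\item heights are computed from the stored height at the beginning of the interval, and the entries within the interval;
\item sources are sought only in the same interval and its predecessors;
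\item $\zeta$ is computed by the formula of Lemma~\ref{lem:local}, from the advice and the entries in the predecessors.
\end{itemize}
By (b), a reconstruction has at most $5KT/q\le n$ digits. Being a reconstruction is therefore a $\Delta_0$ property of a bounded object. We decode the entries in $u$ from the least reconstruction at $u$, and as zeros if there is none.

For the certificate built above, the restriction of the run to $R(u)$ is a reconstruction, by (a) and Lemma~\ref{lem:local}. It is the only one. For suppose that a reconstruction agrees with the run before step $i$, and that $i$ is not covered by $J$. Then it yields the correct heights up to $i$, and the correct $\zeta(i)$. By (a) it finds the correct sources of $i$. So it agrees with the run at $i$, and $\Delta_0$-induction on $i$ finishes the proof.
\end{proof}

\section{Evaluation of Terms}\label{sec:Eval}

\begin{definition}[Names]
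A \emph{name} is a closed term with at most $K$ symbol occurrences, built from
\begin{itemize}
\item function symbols of the language whose codes have length at most $K$;
\item a constant for $a$, and constants for the strings $w\in M$ with $|w|^2\le Kn$;
\item unary symbols $p^d$, for $d\le Kn$, which delete the last $d$ digits.
\end{itemize}
Its \emph{size} is the number of symbol occurrences.
\end{definition}

A name is coded by its shape, which is tiny, and the list of its parameters $w$ and $d$. Any tiny list of names thus has a code of length below $n$, and substitution of names into tiny formulas is available in $M$.

To a name $t$ we associate a process. Each leaf of $t$ has its own stack. Each subterm occurrence has an \emph{output stack}. For a leaf this is its own stack. For $\suc_\beta(u)$, $p^d(u)$ and $u\cdot v$ it is that of $u$. For $S^\delta_l(u_1,\dots,u_k)$ and $F^\delta_l(v,u_1,\dots,u_k)$ it is that of $u_l$. The occurrences are executed in post-order, with two phases for each.
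\begin{itemize}
\item A constant pushes its digits, one per step. The symbol $\suc_\beta$ pushes $\beta$, and $p^d$ deletes a digit in each of $d$ steps.
\item $S^\delta_l(\bar u)$ performs one step of $\delta$ on the output stacks of $\bar u$.
\item $F^\delta_l(v,\bar u)$ repeatedly performs a step of $\delta$ on the output stacks of $\bar u$ and deletes a digit from that of $v$, as long as the latter is non-empty.
\item $u\cdot v$ empties the output stacks of $u$ and $v$ during its first phase. These are the chosen stacks of its second phase. There it pushes the digits $\zeta(i)$ on the output stack of $u$, omitting zeros while that stack is empty.
\end{itemize}
Except for multiplication, only the first phase is used. All stacks not mentioned stay unchanged. The \emph{value} $\val t$ is the final contents of the output stack of $t$. By Theorem~\ref{thm:runs} it is a long string, given by a single $\Delta_0$ formula in $t$, $a$ and the plan.

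\begin{lemma}\label{lem:val}
\begin{enumerate}
\item The length of $\val t$ is at most $n$ times the size of $t$.
\item The value of a compound name is obtained by applying its outermost operation to the values of its arguments, and depends only on these values.
\item Interpret $=$, $\sqsubseteq$ and $\ll$ on values in the intended way. Then the equality axioms and (A1)--(A5) hold in all instances whose terms are names.
\item If $t(x)$ is a standard term and $t(a)$ is a name, then $\val{t(a)}$ is the value of $t(a)$ in $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u$ be a subterm occurrence of $t$. While $u$ and its subterms are executed, their stacks behave exactly as in the process for $u$, up to renaming of stacks and a shift in time. This follows by $\Delta_0$-induction on the steps. Afterwards the output stack of $u$ is untouched until its parent is executed. So each operation starts with the values of its arguments on their output stacks.

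A step of a table lengthens a stack by at most one digit, or writes at most two digits on an empty stack. Also $|x\cdot y|\le|x|+|y|$. Hence (1) follows by induction on subterms. In particular $L$ steps suffice to empty any argument, and all products are below $2^L$.

This gives the first part of (2). For $F^\delta_l(v,\bar u)$ it means that the run provides a definable sequence of $|\val v|$ steps of $\delta$, starting from the values of $\bar u$. Two such sequences with the same start agree, by $\Delta_0$-induction. This yields the second part of (2) and the axioms (A3). The other axioms in (3) follow from (2), Lemma~\ref{lem:long}, and the correctness of the machines for $+$, $p$ and $\ominus$. Part (4) follows from (2) by external induction on $t$, comparing with the runs in Proposition~\ref{prop:sub}.
\end{proof}

\section{Soundness in $\ID$}\label{sec:Sound}

\begin{theorem}[Soundness]\label{thm:sound}
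Let $m$ be standard, and let $\D$ be a tiny $m$-derivation of length $s$ which ends in $t(x)=u(x)$. Let $K=(s+1)^{2s+2}$, and assume that there is a tiny plan for $K$. Then $\val{t(a)}=\val{u(a)}$.
\end{theorem}

\begin{proof}
An \emph{assignment} maps the variables of $\D$ to names. We first define truth for subformulas of $\D$ under assignments, and then follow a false branch of $\D$.

\medskip\noindent\textbf{Truth.}
Atomic formulas are evaluated as in Lemma~\ref{lem:val}. Guarded quantifiers range over \emph{candidates}. For a name $v$, the candidates for the guard $y\sqsubseteq v$ are the names $p^d(v)$ with $d\le|\val v|$. The candidates for $y\ll v$ are the constants $w$ with $|w|^2\le|\val v|$.

Every candidate satisfies its guard. Conversely, every name satisfying the guard has the same value as a candidate. In the second case this is because its value has length at most $\sqrt{Kn}$, and so is a string of $M$.

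By external induction on $e\le m+1$ we obtain a $\Delta_0$ truth definition for formulas of depth at most $e$. Their maximal quantified subformulas are evaluated by quantifying over candidates and using the definition for depth $e-1$. Their Boolean structure is evaluated by a tiny table of truth values. The same induction, with Lemma~\ref{lem:val}(2), gives \emph{extensionality}: truth is unchanged when names are replaced by names with the same values. Hence the usual quantifier clauses hold, with names as instances.

This requires that all terms met have size at most $K$. Passing to a candidate multiplies the largest size in an assignment by at most $s+1$. We start with size $1$. We do this fewer than $s$ times along a branch of $\D$, and fewer than $s$ times within a formula. The bound $K$ leaves room for substituting the resulting names into the terms of $\D$.

\medskip\noindent\textbf{Initial sequents.}
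Logical axioms, equality axioms and instances of (A1)--(A5) are true by Lemma~\ref{lem:val}. Consider an instance of (A6) whose hypothesis is true. Let $v$ be the name in place of $z$, and let $h=|\val v|$. We show that $\varphi(p^{h-i}(v))$ is true, by $\Delta_0$-induction on $i\le h$. The name $p^h(v)$ has the value $\eps$. For $i<h$, the name $p^{h-i-1}(v)$ has the same value as $p^{h-i}(v)\beta$ for one digit $\beta$. So the base and the step follow from the hypothesis by extensionality. The case $i=h$ gives $\varphi(v)$.

\medskip\noindent\textbf{Rules.}
Suppose that the conclusion of an inference is false under an assignment. For structural rules, propositional rules and cut, some premise is false under the same assignment. The same holds for $\exists$-right and $\forall$-left, by the quantifier clauses. For $\exists$-left and $\forall$-right, the premise becomes false when the eigenvariable is assigned a suitable candidate.

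\medskip
Now assume $\val{t(a)}\ne\val{u(a)}$. Then the end sequent is false under the assignment that maps $x$ to $a$ and all other variables to $\eps$. By $\Delta_0$-induction on $j\le s$, some sequent at distance $j$ from the root is false under an assignment of names of size at most $(s+1)^j$. In the induction step we use that a false sequent is not initial. For $j=s$ this is impossible, as the height of $\D$ is below $s$.
\end{proof}

\section{Separation}\label{sec:Sep}

Fix $m$. Let $\mathcal A_m$ be the following machine. Its input is the code $w$ of an equation in two variables $y,x$. It substitutes the numeral for $w$ in place of $y$, and searches for an $m$-derivation of the resulting equation. On finding one, of length $s$ say, it searches for a plan for $(s+1)^{2s+2}$. When it has found that too, it halts. Both searches test elementary properties, and we take a natural implementation, whose behaviour is verifiable in $\ID+\exp$.

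We implement $\mathcal A_m$ by a table $\delta$ in which stack $l$ holds $1$ until the machine halts, and $0$ afterwards. Let
\[
H(y,x)\ :=\ F^\delta_l(\ls(x),y,\bar z),
\]
where $\bar z$ are numerals for the initial contents of the other stacks. Let $w_0$ be the numeral for the code of the equation $H(y,x)=1$.

\begin{definition}[G\"odel sentence]
$G_m$ is the sentence $\forall x\ H(w_0,x)=1$.
\end{definition}

Thus $G_m$ says that no $m$-derivation of its own matrix is found, together with its plan, within $\log^*|x|$ steps. By Proposition~\ref{prop:sub} it is a $\Pi_1$ sentence of $\ID$.

\begin{theorem}\label{thm:main}
For every $m$, the theory $\LPV_m$ is contained in $\ID$, and $G_m$ is provable in $\ID$ but not in $\LPV_m$.
\end{theorem}

\begin{proof}
The containment is Proposition~\ref{prop:sub}.

Suppose that $\mathcal A_m$ halts on $w_0$ in the standard model. Then $H(w_0,x)=1$ has an $m$-derivation, and so it is true for all $x$. But $H(w_0,x)=0$ as soon as $\log^*|x|$ exceeds the running time. Hence $\mathcal A_m$ does not halt on $w_0$. By Proposition~\ref{prop:nf} and Lemma~\ref{lem:plan} it would halt if $\LPV_m$ proved $G_m$. So $\LPV_m$ does not prove $G_m$.

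Now let $M\models\ID$, and suppose that $H(w_0,a)\ne1$ for some $a\in M$. Let $n=|a|$ and $\lambda=\log^*n$. In $M$, the machine $\mathcal A_m$ halts on $w_0$ within $\lambda$ steps. By the previous paragraph $\lambda$ is nonstandard.

Let $I$ consist of the elements of $M$ bounded by one of $\lambda,2^\lambda,2^{2^\lambda},\dots$, with a standard number of exponentials. Since $\lambda=\log^*n$ is nonstandard, all these numbers exist and are below $\log n$. So $M$, $a$ and $I$ are as required in Section~\ref{sec:BA}. The halting computation is coded in $I$, and $I\models\ID+\exp$. Therefore $I$ contains an $m$-derivation of $H(w_0,x)=1$ and the corresponding plan.

By Theorem~\ref{thm:sound}, $\val{H(w_0,a)}=1$. By Lemma~\ref{lem:val}(4), $H(w_0,a)=1$ holds in $M$, a contradiction. So $G_m$ holds in every model of $\ID$.
\end{proof}

The evaluation also separates the underlying classes of predicates. Without multiplication this is due to \cite{PPST}.

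\begin{corollary}
There is a $\Delta_0$ set of strings that is not decided by any composition of linear time functions and multiplication.
\end{corollary}

\begin{proof}
Let $Z$ consist of the strings $a$ which begin with a self-delimiting code of a term $t(x)$, a number $K$ and a purported plan for $K$, and for which the $\Delta_0$ formula for values, applied to these data, does not give $\val{t(a)}=1$. Then $Z$ is $\Delta_0$.

Given $t$, choose $K$ above the length of its code, and a plan for $K$. In a nonstandard model of true arithmetic, take $a$ of nonstandard length beginning with these data, and let $I=\mathbb N$. By Lemma~\ref{lem:val}(4), $a\in Z$ if and only if $t(a)\ne1$. By elementarity the same holds for some standard $a$. So the equation $t(x)=1$ does not define $Z$.
\end{proof}

\begin{remark}
Each $G_m$ needs its own truth definition, so Theorem~\ref{thm:main} does not separate $\ID$ from the union of the theories $\LPV_m$. With smash, a term of size $K$ can have values of length $n^K$. Our certificates save only a very slowly growing factor, so they do not help in that case.
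\end{remark}

\end{document}
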